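\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Grtnn}{\Gr_{\geq0}}
\newcommand{\Ctp}{\operatorname{Crit}^{>0}}
\newcommand{\Ctnn}{\operatorname{Crit}^{\geq0}}
\newcommand{\Meas}{\operatorname{Meas}}
\newcommand{\Measb}{\overline{\operatorname{Meas}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bth}{{\bm\theta}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bR}{\mathbf R}
\newcommand{\Lc}{\mathcal L}
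\newcommand{\Wc}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Universality of totally nonnegative critical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15. Secondary: 15B48, 55M15, 82B27}
\keywords{Critical varieties, totally nonnegative Grassmannian, universality, retract, affine poset cyclohedron}

\begin{abstract}
Galashin proved that the totally nonnegative critical variety of the top positroid cell is homeomorphic to a hypersimplex, and asked whether every totally nonnegative critical variety $\Ctnn_f$ is a polytope. We show that the retracts of the spaces $\Ctnn_f$ are, up to homeomorphism, exactly the compact connected Euclidean neighborhood retracts. In particular, every finite connected simplicial complex occurs, so these spaces can have arbitrary torsion in homology. We also disprove Galashin's conjecture on the images of faces of affine poset cyclohedra.
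\end{abstract}

\maketitle

\section*{Introduction}
Many spaces arising in total positivity have the topology of convex polytopes. The basic example is the \emph{totally nonnegative Grassmannian} $\Grtnn(k,n)$ of~\cite{Lus,Pos}. The closures of its positroid cells are contractible~\cite{RW}, and in fact are closed balls~\cite{GKL1,GKL2}. See~\cite{EK,HX,Lam} for recent results of the same kind.

Galashin~\cite{crit} defined a \emph{critical cell} $\Ctp_f$ inside each loopless positroid cell, using the edge weights of Kenyon's critical dimer model~\cite{Kenyon}. In~\cite{tnn}, he showed that its closure $\Ctnn_f$ is a continuous image of a polytope, the \emph{affine poset cyclohedron} of~\cite{polyt}. The main theorem of~\cite{tnn} identifies $\Ctnn_f$ with the hypersimplex $\Delta_{2,n}$ when $f$ labels the top cell and $2\leq k\leq n-1$. For the remaining cells, Galashin asked whether $\Ctnn_f$ is always a polytope as a stratified space, and conjectured that any two open faces of the cyclohedron have equal or disjoint images.

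We determine which spaces occur as retracts of totally nonnegative critical varieties. The answer is that there are no restrictions beyond those valid for all compact connected polyhedra. Thus the hypersimplex theorem does not extend to arbitrary $f$ even at the level of homology, and the failure can be of any prescribed complexity. This is a universality statement in the spirit of Mn\"ev's theorem~\cite{Mnev}, although the proof does not use that theorem. We also show that the conjecture on faces fails for a positroid cell of codimension one in $\Grtnn(3,6)$. Our main tool is the boundary measurement formula of~\cite{crit}.

\section{Main results}
Let $f$ be a loopless bounded affine permutation. Every \emph{$f$-admissible} tuple of angles $\bth\in\R^n$ determines a point $\Meas_f(\bth)\in\Grtnn(k,n)$, and $\Ctnn_f$ is the closure of the set of these points; see Section~\ref{sec:backgr}. A \emph{Euclidean neighborhood retract} (ENR) is a space homeomorphic to a retract of an open subset of a Euclidean space. Every finite simplicial complex is a compact ENR.

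\begin{theorem}[Universality]\label{thm:main}
A nonempty topological space $K$ is homeomorphic to a retract of some $\Ctnn_f$ if and only if $K$ is a compact connected ENR. In this case, $f$ can be chosen to have a connected strand diagram.
\end{theorem}

Taking for $K$ a presentation complex or a wedge of Moore spaces, we obtain the following.

\begin{corollary}
Every finitely presented group is a retract of $\pi_1(\Ctnn_f)$ for some $f$. For any finitely generated abelian groups $G_1,\dots,G_d$, there exists $f$ such that $G_i$ is a direct summand of $H_i(\Ctnn_f;\Z)$ for $i=1,\dots,d$. In particular, $\Ctnn_f$ need not be contractible, or even homotopy equivalent to a wedge of spheres.
\end{corollary}

By~\cite[Theorem~4.1]{tnn}, the map $\Meas_f$ extends to a continuous surjection $\Measb_f$ from the affine poset cyclohedron of $f$ onto $\Ctnn_f$. Our second result disproves~\cite[Conjecture~4.10]{tnn}.

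\begin{theorem}\label{thm:faces}
Let $k=3$, $n=6$, and $(f(1),\dots,f(6))=(4,6,5,7,8,9)$. The affine poset cyclohedron of $f$ has open faces $F,F'$ such that
\[
\emptyset\neq\Measb_f(F')\subsetneq\Measb_f(F).
\]
\end{theorem}

Both theorems come from one phenomenon. When many of the angles collide, the limit of $\Meas_f(\bth)$ may remember certain \emph{products} of ratios of infinitesimal distances without remembering the ratios themselves.

To prove Theorem~\ref{thm:main}, we embed $K$ in a Euclidean space and cover it by small boxes $B_1,\dots,B_N$. In Section~\ref{sec:rigid}, we construct $N$ point configurations on a line, called \emph{sheets}, on which a large collection of such products agree. In Section~\ref{sec:schedule}, we build a permutation $f$ that remembers these products together with one more parameter, which on the $\sigma$-th sheet ranges over $B_\sigma$. As a result, the boxes get glued inside $\Ctnn_f$ along their intersections. The main point, proved in Section~\ref{sec:retract}, is that the gluing does not propagate: away from a small neighborhood of the locus where the products take their prescribed values, different sheets have disjoint images. We can then contract the sheets separately, which produces the retraction.

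\begin{remark}
We do not determine the full homotopy type of the spaces we construct. Whether every finite connected complex is \emph{homotopy equivalent} to some $\Ctnn_f$ remains open.
\end{remark}

\section{Background on critical cells}\label{sec:backgr}
We follow the conventions of~\cite{crit,tnn}. We write $[n]:=\{1,\dots,n\}$ and use the maximum norm $|\cdot|$ on Euclidean spaces. The Pl\"ucker coordinates $\Delta_I$ on $\Grtnn(k,n)$ are normalized to be nonnegative with sum $1$.

\subsection{The boundary measurement formula}
A \emph{loopless bounded affine permutation} is a bijection $f:\Z\to\Z$ with $f(p+n)=f(p)+n$ and $p<f(p)\leq p+n$ for all $p$. Let $k:=\frac1n\sum_{p=1}^n(f(p)-p)$, and let $\bar f\in S_n$ be the reduction of $f$ modulo $n$. Mark points $b_1^-,b_1^+,\dots,b_n^-,b_n^+$ clockwise on a circle. The \emph{strand} $p\in[n]$ is the chord from $b^+_{\bar f^{-1}(p)}$ to $b_p^-$, and the union of these chords is the \emph{strand diagram}. A tuple $\bth\in\R^n$ is \emph{admissible} if
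\begin{equation}\label{eq:adm}
\theta_p<\theta_q<\theta_p+\pi\quad\text{whenever strands $1\leq p<q\leq n$ cross.}
\end{equation}
It is \emph{generic} if its entries are distinct modulo $\pi$. We extend $\bth$ by $\theta_{p+n}:=\theta_p+\pi$.

Let $G$ be a reduced contracted planar bipartite graph with strand permutation $f$ and black boundary vertices $b_1,\dots,b_n$ of degree $1$. Its strands turn right at black vertices and left at white vertices, and are labeled by their endpoints. Give the boundary edges weight $1$. Give any other edge weight $\sin(\theta_q-\theta_p)$, where $p<q$ are the two strands through it. The coordinate $\Delta_I$ of $\Meas_f(\bth)$ is proportional to the total weight of the matchings that cover all interior vertices and exactly the boundary vertices $b_r$, $r\in I$. The set of all points $\Meas_f(\bth)$ with $\bth$ admissible is $\Ctp_f$.

For $r\in[n]$, let $J_r\subseteq[n]$ be the reduction modulo $n$ of $\{p\in\Z\mid f^{-1}(p)<r<p\}$. It has $k-1$ elements. Define a curve $\gamma:\R\to\R^n$ by
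\[
\gamma_r(t):=(-1)^{\#\{p\in[n]\,\mid\,\bar f(p)\leq p<r\}}\prod_{p\in J_r}\sin(t-\theta_p).
\]

\begin{theorem}[{\cite[Theorem~1.17]{crit}}]\label{thm:formula}
If $\bth$ is admissible and generic, then $\Meas_f(\bth)$ is the linear span of the vectors $\gamma(t)$, $t\in\R$.
\end{theorem}

\subsection{A large Pl\"ucker coordinate}
The next lemma is a quantitative form of~\cite[Proposition~4.8]{tnn} and uses the same matching; see~\cite{MS} for closely related matchings.

\begin{lemma}\label{lem:minor}
Suppose that $n\geq2$ and $f$ has a connected strand diagram. Let $\bth$ be admissible. Then $0<\theta_{f(r)}-\theta_r<\pi$ for all $r$. Suppose that $0<\alpha\leq\pi/4$ and $|t-\theta_p|\geq\alpha$ for all $p\in\Z$, and let
\[
I(t):=\{r\in[n]\mid\text{the interval $(\theta_r,\theta_{f(r)})$ meets $t+\pi\Z$}\}.
\]
Then $\Delta_{I(t)}(\Meas_f(\bth))$ is bounded below by a positive constant depending only on $f$ and $\alpha$.
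\end{lemma}
\begin{proof}
We use the following fact from~\cite[Lemma~4.4]{tnn} and its proof. The strands $p_1<\dots<p_d$ through an interior vertex of $G$ occupy its corners in clockwise order, and $\theta_{p_1}<\dots<\theta_{p_d}<\theta_{p_1}+\pi$.

Suppose that an edge is traversed from white to black by strand $p$, and from black to white by strand $q$. Assign to it the positively oriented arc from $\theta_p$ to $\theta_q$ in $\R/\pi\Z$. By the turning rules, the corner of $q$ follows the corner of $p$ clockwise at each interior endpoint of the edge. So the arcs of the edges at an interior vertex tile $\R/\pi\Z$. The edge at $b_r$ receives the arc $(\theta_r,\theta_{f(r)})$, which proves the first claim. The edges whose arcs contain $t$ form a matching $\mathcal A$ with boundary $I(t)$.

Let $\ell_1,\dots,\ell_d$ be the lengths of the arcs at an interior black vertex, where the first arc contains $t$. The corresponding edge weights are $\sin\ell_i$. If $\ell_1\leq\pi/2$, then $\sin\ell_1\geq\sin2\alpha$. Otherwise $\ell_i\leq\pi-\ell_1<\pi/2$ for $i>1$, so $\sin\ell_1\geq\sin\ell_i$. In both cases $\sin\ell_1\geq\sin2\alpha\cdot\sin\ell_i$ for all $i$. Multiplying over the interior black vertices, we see that the weight of $\mathcal A$ is at least a constant times the weight of any other matching.
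\end{proof}

\section{Overlapping images of faces}
A point of the affine poset cyclohedron records the limit of a family of admissible tuples modulo translation. For every \emph{tube} (a convex connected subset of the poset) whose angles collide, it also records the limit of those angles modulo translation and scaling. The open faces are labeled by the resulting nested families of tubes; see~\cite[Section~3.2]{tnn}.

\begin{proof}[Proof of Theorem~\ref{thm:faces}]
The only pairs of strands that do not cross are $14$, $25$, $35$, and $56$. Thus the strand diagram is connected, and $\bth$ is admissible if and only if
\[
\theta_1<\theta_2<\theta_3<\theta_4\quad\text{and}\quad\theta_5,\theta_6\in(\theta_4,\theta_1+\pi).
\]
The sets $J_1,\dots,J_6$ are $23$, $34$, $46$, $56$, $16$, $12$.

Let $F$ be the open face labeled by the tube $\{1,2,3,4,6\}$ and its translates. Its points are the limits as $\zeta\to0^+$ of the tuples with $\theta_5\in(0,\pi)$ fixed and $\theta_p=\zeta x_p$ for $p\neq5$, where $x_1<x_2<x_3<x_4<x_6$. Let $F'$ be obtained by adding the tube $\{1,2\}$ and its translates. Its points have the same description, except that $x_1=x_2$ and $\theta_2=\zeta x_2+\zeta^2$.

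Put $y_p:=x_6-x_p$, $a:=y_3/y_1$, and $b:=y_4/y_2$. In both cases, the vectors $\gamma(\theta_5),\gamma(\theta_1),\gamma(\theta_6)$ converge after rescaling to the rows of
\[
\begin{pmatrix}1&1&1&0&-1&1\\0&0&0&1&0&0\\a&ab&0&0&0&1\end{pmatrix}.
\]
By Theorem~\ref{thm:formula}, the value of $\Measb_f$ is the row span of this matrix, and the row span determines $(a,b)$. On $F$ we have $y_1>y_2>y_3>y_4>0$, and $(a,b)$ takes every value in $(0,1)^2$: take $y_1=1$, $y_3=a$, $y_2$ slightly larger than $a$, and $y_4=by_2$. On $F'$ we have $y_1=y_2>y_3>y_4>0$, so $0<b<a<1$.
\end{proof}

\section{A rigid family of point configurations}\label{sec:rigid}
Fix integers $s>N\geq2$ with $s\geq5$. A \emph{frame} is a tuple $g=(\beta_1,\dots,\beta_s,Q)$, where $\beta_j\in\R$, $\beta_j=j$ for $j\leq3$, and $Q(x)=1+Q_1x+Q_2x^2$ is a real polynomial. We view $g$ as the vector $(\beta_4,\dots,\beta_s,Q_1,Q_2)$. Set
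\[
\phi_g(x):=\Bigl(\log|\beta_j-x|-\tfrac12\log Q(x)\Bigr)_{j\in[s]}\in\R^s
\]
wherever this makes sense. Let $g_0$ be the frame with $\beta_j=j$ for all $j$ and $Q=1$, and let $\phi:=\phi_{g_0}$. The map $\phi$ is injective on $\R\setminus[1,s]$. By the Cauchy determinant formula, the derivatives $\phi'(v_1),\dots,\phi'(v_s)$ are linearly independent for distinct $v_1,\dots,v_s\in(0,1)$.

\begin{lemma}\label{lem:absorb}
For every interval $E\subset(0,1)$ of positive length, there exists $\kappa>0$ with the following property. If $h\geq s$ and $Y^1,\dots,Y^N\in\R^s$ have norm at most $\kappa h$, then there exist $v_1^\sigma,\dots,v_h^\sigma\in E$ such that $Y^\sigma+\sum_{l=1}^h\phi(v_l^\sigma)$ does not depend on $\sigma\in[N]$.
\end{lemma}
\begin{proof}
By the inverse function theorem, the set of sums $\phi(v_1)+\dots+\phi(v_s)$ with $v_l\in E$ contains a closed ball. Let $z$ be its center and $2s\kappa$ its radius. Form $h':=\lfloor h/s\rfloor\geq h/(2s)$ groups of $s$ points, give each group the sum $z-Y^\sigma/h'$, and keep the remaining points fixed.
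\end{proof}

\subsection{Colors and sheets}
A \emph{color} is a point $\bc=(c^1,\dots,c^N)\in(0,\frac12)^N$ with distinct coordinates. Let $\Lc$ be the space of functions of $\bc$ spanned by $1$ and the differences $\log(j-c^\sigma)-\log(j-c^1)$, for $j\in[s]$ and $\sigma\in[N]$.

A list of colors $\bc_0,\dots,\bc_m$ determines $N$ \emph{sheets} $x^\sigma:=(c_0^\sigma,\dots,c_m^\sigma)$ and a space of \emph{relations}
\[
\Wc:=\Bigl\{w\in\R^{m+1}\Bigm|\sum_{i=0}^mw_i\lambda(\bc_i)=0\text{ for all $\lambda\in\Lc$}\Bigr\}.
\]
Choose vectors $w_\nu=(w_{\nu0},\dots,w_{\nu m})$, $\nu\in[d]$, spanning $\Wc$. For $x=(x_0,\dots,x_m)$, set
\[
\Psi_g(x):=\Bigl(\sum_{i=0}^mw_{\nu i}\,\phi_g(x_i)\Bigr)_{\nu\in[d]}.
\]
Then $\Psi_0:=\Psi_{g_0}(x^\sigma)$ does not depend on $\sigma$. By linear duality, vectors $Y_0,\dots,Y_m\in\R^s$ satisfy
\begin{equation}\label{eq:dual}
\sum_iw_{\nu i}Y_i=0\text{ for all $\nu$}\quad\Longleftrightarrow\quad\text{some $\Lambda\in\Lc^s$ has $\Lambda(\bc_i)=Y_i$ for all $i$.}
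\end{equation}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $a_1,\dots,a_N>0$ be such that the $sN$ numbers $j/a_\sigma$ are distinct. Let $E$ be an interval of positive length such that $\bc(u):=(a_1u,\dots,a_Nu)$ is a color for all $u\in E$. Then there are finitely many colors $\bc(u)$, $u\in E$, called the \emph{core colors}, such that the following holds for every list of colors containing them.
\begin{enumerate}
\item[(i)] There exists $C$ such that for all $\sigma\neq\tau$ and all $(g,x,x')$ sufficiently close to $(g_0,x^\sigma,x^\tau)$,
\[
|g-g_0|+|x-x^\sigma|+|x'-x^\tau|\leq C\,|\Psi_g(x)-\Psi_g(x')|.
\]
\item[(ii)] Suppose that $x\in(\R\setminus[1,s])^{m+1}$ satisfies $\Psi_{g_0}(x)=\Psi_0$, and that $x_i\in[0,\frac12]$ whenever $\bc_i$ is a core color. Then $x$ is one of the sheets.
\end{enumerate}
\end{proposition}
\begin{proof}
The functions $\log(l-a_\rho u)$, for $l\in[s]$ and $\rho\in[N]$, have distinct finite branch points. So, together with $1$, they are linearly independent over the field $\R(u)$. In particular, an element of $\Lc$ is determined by its restriction to the curve $\bc(u)$.

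(i) Fix $\sigma\neq\tau$. It suffices to make the differential of $\Psi_g(x)-\Psi_g(x')$ injective at $(g_0,x^\sigma,x^\tau)$. Write $\dot g=(\dot\beta_1,\dots,\dot\beta_s,\dot Q)$ for a variation of the frame, so that $\dot\beta_1=\dot\beta_2=\dot\beta_3=\dot Q(0)=0$. For a color $\bc$, let $H(\bc)$ be the linear space of pairs $(\dot g,\Lambda)$, with $\Lambda\in\Lc^s$, for which there exist $\xi,\xi'\in\R$ satisfying
\begin{equation}\label{eq:lin}
\frac{\xi-\dot\beta_j}{c^\sigma-j}-\frac{\xi'-\dot\beta_j}{c^\tau-j}-\frac{\dot Q(c^\sigma)-\dot Q(c^\tau)}2=\Lambda_j(\bc)\quad\text{for all $j\in[s]$.}
\end{equation}
We claim that $\bigcap_{u\in E}H(\bc(u))=0$. Let $(\dot g,\Lambda)$ lie in this intersection. Put
\[
T_j(u):=(a_\sigma u-j)(a_\tau u-j),\qquad\mu_1u+\mu_2u^2:=\tfrac12\bigl(\dot Q(a_\sigma u)-\dot Q(a_\tau u)\bigr).
\]
Multiplying~\eqref{eq:lin} by $T_j(u)$, we find that for every $u\in E$, the expression
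\begin{equation}\label{eq:affine}
T_j(u)\Lambda_j(\bc(u))+j^2(\mu_1u+\mu_2u^2)-(a_\sigma-a_\tau)\,u\,\dot\beta_j
\end{equation}
is an affine function of $j\in[s]$. Its second differences in $j$ therefore vanish. Fix one of the logarithms, and let $n_j$ be its coefficient in $\Lambda_j$. We get $n_{j-1}T_{j-1}-2n_jT_j+n_{j+1}T_{j+1}=0$ for $1<j<s$. Any three of the polynomials $T_j$ are linearly independent by the Vandermonde determinant, so all $n_j$ vanish. Thus each $\Lambda_j$ is a constant, and~\eqref{eq:affine} is a polynomial in $u$ whose coefficients are affine in $j$.

The coefficient of $u^0$ shows that $j^2\Lambda_j=\alpha+\alpha'j$ for some $\alpha,\alpha'\in\R$. The coefficient of $u^2$, multiplied by $j^2$, gives an identity of the form
\[
a_\sigma a_\tau(\alpha+\alpha'j)+\mu_2j^4=\alpha''j^2+\alpha'''j^3\quad\text{for all $j\in[s]$.}
\]
Since $s\geq5$, we get $\Lambda=0$ and $\mu_2=0$. The coefficient of $u^1$ now shows that $(a_\sigma-a_\tau)\dot\beta_j$ equals $\mu_1j^2$ plus an affine function of $j$. It vanishes for $j=1,2,3$, so $\mu_1=0$ and all $\dot\beta_j=0$. Since $a_\sigma\neq\pm a_\tau$, we also get $\dot Q=0$. This proves the claim.

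Choose a finite set $E'\subset E$ such that $\bigcap_{u\in E'}H(\bc(u))=0$ for all pairs $\sigma\neq\tau$, and consider any list containing $\bc(E')$. By~\eqref{eq:dual}, a kernel vector $(\dot g,(\xi_i),(\xi_i'))$ of the differential gives $\Lambda\in\Lc^s$ such that~\eqref{eq:lin} holds for each triple $(\bc_i,\xi_i,\xi'_i)$. Hence $\dot g=0$ and $\Lambda=0$. Then $\xi_i\phi'(c_i^\sigma)=\xi_i'\phi'(c_i^\tau)$, which forces $\xi_i=\xi_i'=0$.

(ii) For $u\in E$, consider the closed set
\[
F_u:=\bigl\{\Lambda\in\Lc^s\bigm|\phi(a_1u)+\Lambda(\bc(u))\in\phi([0,\tfrac12])\bigr\}.
\]
It contains the $N$ elements $\Lambda^\sigma(\bc):=\phi(c^\sigma)-\phi(c^1)$. We claim that $\bigcap_{u\in E}F_u$ contains nothing else. An element $\Lambda$ of the intersection gives a function $y:E\to[0,\frac12]$ with $\phi(y(u))=\phi(a_1u)+\Lambda(\bc(u))$. In coordinates,
\[
\log(j-y(u))=\mathrm{const}+\sum_{l,\rho}n_{jl\rho}\log(l-a_\rho u),\qquad\sum_{\rho}n_{jl\rho}=\begin{cases}1,&l=j,\\0,&l\neq j.\end{cases}
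\]
Thus $y$ is analytic and nonconstant, and each $y'/(y-j)$ is rational. Taking the quotient for $j=1,2$, we see that $y$ is rational. The order of $y-j$ at $l/a_\rho$ is $n_{jl\rho}$, and $y-j$ has no other zeros or poles in $\mathbb C$.

Suppose that $y$ has a pole in the set $\{l/a_\rho\mid\rho\in[N]\}$ for some $l$. The orders of $y-j$ on this set have nonnegative sum, so $y$ takes each value $j\in[s]$ there. This is impossible since $s>N$. So $y$ is a polynomial, of degree $\sum_{l,\rho}n_{jl\rho}=1$, and for each $j$ there exists $\rho$ with $y(j/a_\rho)=j$. Some $\rho$ occurs for two values of $j$. Then $y(u)=a_\rho u$ and $\Lambda=\Lambda^\rho$, as claimed.

If $\Lambda$ vanishes on $\bc(E')$, then $(0,\Lambda)\in H(\bc(u))$ for all $u\in E'$, so $\Lambda=0$. Therefore $F:=\bigcap_{u\in E'}F_u$ is compact. Each $\Lambda^\sigma$ is isolated in $F$. Indeed, for the list $\bc(E')$, a nearby point of $F$ gives a tuple $x$ near $x^\sigma$ with $\Psi_{g_0}(x)=\Psi_{g_0}(x^\tau)$ for any $\tau\neq\sigma$, and then $x=x^\sigma$ by~(i). So $F\setminus\{\Lambda^1,\dots,\Lambda^N\}$ is compact, and there is a finite set $E''$ with $E'\subseteq E''\subset E$ and $\bigcap_{u\in E''}F_u=\{\Lambda^1,\dots,\Lambda^N\}$.

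Let the core colors be $\bc(E'')$, and let $x$ be as in~(ii). By~\eqref{eq:dual}, there exists $\Lambda\in\Lc^s$ with $\phi(x_i)=\phi(c_i^1)+\Lambda(\bc_i)$ for all $i$. The core colors force $\Lambda=\Lambda^\sigma$ for some $\sigma$. Since $\phi$ is injective, $x=x^\sigma$.
\end{proof}

\subsection{The colors associated with $K$}\label{sec:colors}
Let $K$ be a nonempty compact connected ENR. Realize it as a retract $\varrho_0:U\to K$ of an open set $U\subseteq\R^s$. Cover $K$ by $N\geq2$ closed coordinate boxes $B_1,\dots,B_N\subset U$ with nonempty interiors. We may assume that $s>N$ and $s\geq5$: multiply $K$ by a point, $U$ by a Euclidean space, and the boxes by a cube.

For $l\in[s]$, the \emph{$l$-th lower wall} is the $N$-tuple of minima of the $l$-th coordinate on $B_1,\dots,B_N$. The \emph{$l$-th upper wall} is the $N$-tuple of maxima. After enlarging the boxes slightly, each wall has distinct coordinates.

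Fix disjoint closed intervals of positive length
\[
E_0<E_1<E_2<E_3<A_1<\dots<A_s\ \text{ in }(0,\tfrac12),\qquad E_\infty\subset(\tfrac12,1),
\]
such that the length of $E_0$ is less than $\dist(A_1,A_2)$. Let $v^*$ be the midpoint of $E_0$. Choose $\kappa$ satisfying Lemma~\ref{lem:absorb} for both $E_1$ and $E_\infty$. Write $D\bc:=(\phi(c^\sigma)-\phi(c^1))_{\sigma\geq2}\in\R^{s(N-1)}$, and call a color \emph{thin} if $|D\bc|\leq\kappa/3$. We choose four groups of thin colors.

\begin{itemize}
\item \emph{Walls.} Apply an increasing affine map to each coordinate of $\R^s$, so that the two $l$-th walls become thin colors with coordinates in the interior of $A_l$.
\item \emph{Core colors.} Apply Proposition~\ref{prop:rigid} to a closed interval $E$ in the interior of $E_3$ and to distinct numbers $a_\sigma$ very close to $1$. The core colors are then thin and have coordinates in $E_3$.
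\item \emph{Balancing colors.} Let $v$ range over $s$ distinct interior points of $E_2$. Let $\mathbf d$ range over $N-1$ vectors in $\R^N$, each with distinct coordinates, that form a basis modulo $\mathbf 1:=(1,\dots,1)$. As $t\to0^+$, the vectors $t^{-1}D(v\mathbf 1\pm t\mathbf d)$ tend to the vectors $\pm((d^\sigma-d^1)\phi'(v))_{\sigma\geq2}$, which form a basis of $\R^{s(N-1)}$ and its negative. Perturb $v$ so that it is different for each of these $2s(N-1)$ vectors, and then take $t$ small. We obtain thin, coordinatewise comparable colors in $E_2^N$ such that $0$ is interior to the convex hull of their images under $D$.
\item \emph{Two initial colors.} Choose thin colors $\bc_0,\bc_1$ with coordinates in the interior of $E_0$, such that $c_0^\sigma<v^*<c_1^\sigma$ for all $\sigma$ and $D\bc_0$ is interior to the above convex hull.
\end{itemize}

These colors form a list $\bc_0,\dots,\bc_m$ that increases in every coordinate. The $l$-th lower wall is followed immediately by the $l$-th upper wall, the last color $\bc_m$ is the $s$-th upper wall, and $m\geq s$.

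The point $D\bc_0$ is a convex combination of $D\bc_1,\dots,D\bc_m$ with all coefficients positive. Thus $\Wc$ meets the open cone $\{w_0<0,\ w_1,\dots,w_m>0\}$, and is spanned by vectors in this cone. We may therefore choose the spanning vectors so that
\begin{equation}\label{eq:w}
w_{\nu0}=-1,\qquad w_{\nu i}>0\ \text{ for $i\geq1$},\qquad\sum_{i\geq1}w_{\nu i}=1.
\end{equation}
All of these data are fixed for the rest of the paper.

\section{From colors to bounded affine permutations}\label{sec:schedule}

\subsection{Schedules}
We describe strand diagrams by listing their endpoints in order.

\begin{definition}
A \emph{schedule} is a sequence of $n$ steps acting on objects called \emph{wires} and \emph{caps}. Each step either starts a wire and opens a cap, or starts a wire and ends another wire, or closes a cap and ends a wire. Every wire is started once and ended once at a later step. Every cap is opened once and closed once at a later step.

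We label a wire by the step that ends it, and a cap by the step that opens it. Each element of $[n]$ is then used as a label exactly once. For $r\in[n]$, set
\[
f(r-1):=\begin{cases}q,&\text{if step $r$ starts the wire $q$,}\\p+n,&\text{if step $r$ closes the cap $p$,}\end{cases}
\]
and extend $f$ periodically.
\end{definition}

It is immediate that $f$ is a loopless bounded affine permutation and that the number of caps is $k-1$. We think of column $r\in[n]$ as the moment just after step $r$. Then
\begin{equation}\label{eq:J}
J_r=\{\text{wires running in column $r$}\}\sqcup\{\text{caps not open in column $r$}\}.
\end{equation}
The \emph{window} of a cap $p$ is the interval of columns in which it is open. It begins with $p$ and does not contain $n$. For generic $\bth$, this window is exactly the support of $\gamma(\theta_p)$. Consequently, for generic admissible $\bth$ and any $t_0$ not congruent to an entry of $\bth$ modulo $\pi$,
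\begin{equation}\label{eq:basis}
\text{$\gamma(t_0)$ and the vectors $\gamma(\theta_p)$, for all caps $p$, form a basis of $\Meas_f(\bth)$.}
\end{equation}
Indeed, these $k$ vectors are triangular with respect to column $n$ and the first columns of the windows.

Cut the circle between $b_n^-$ and $b_n^+$. Step $r$ corresponds to the consecutive points $b_{r-1}^+,b_r^-$, so within a step, starting or closing comes before ending or opening. Each wire and each cap thus spans a time interval, and two strands cross exactly when their intervals overlap and are not nested.

We say that a wire $q'$ \emph{follows} a wire $q$ if they cross and $q'$ ends later. In this case,~\eqref{eq:adm} reads $\theta_q<\theta_{q'}<\theta_q+\pi$. If a wire $q$ crosses a cap $p$, then $p<q$, so~\eqref{eq:adm} reads $\theta_p<\theta_q<\theta_p+\pi$.

An \emph{exchange} of size $h\geq2$ is a block of $h+1$ steps that ends $h$ previously started wires and starts $h$ new ones. Its first step starts a wire and opens a new cap, called an \emph{inner cap}. Each of the next $h-1$ steps starts a wire and ends a wire. Its last step closes the inner cap and ends a wire.

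\subsection{The construction}
Let $M$ be a large integer. For each $i=0,\dots,m$, our schedule has several \emph{wires of color $i$}: two \emph{guards} $e_i^-,e_i^+$ and a number of \emph{copies}. It consists of the following stages.

\begin{enumerate}
\item Start $e_0^-,\dots,e_m^-$ in this order, and then start all copies of color $0$. Each of these steps opens an \emph{outer cap}.
\item Open caps $p_1,\dots,p_s$, called \emph{sensors}, while starting wires $o_1,\dots,o_s$, called \emph{sources}.
\item Perform \emph{test $0$}. Here and below, \emph{test $i$} is the single step that starts $e_i^+$ and ends $e_i^-$.
\item For $\nu=1,\dots,d$, perform a \emph{relation exchange}. It starts $\lceil Mw_{\nu i}\rceil$ copies of color $i$ for each $i\geq1$, as well as $m$ \emph{slack wires}. It ends the same total number of wires of color $0$. The number of copies in stage~(1) is chosen so that these exchanges end all copies of color $0$ and, last of all, $e_0^+$.
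\item For $l=1,\dots,s$, perform a \emph{probe step}, which starts a wire $q_l$, called a \emph{probe}, and ends $o_l$.
\item For $i=1,\dots,m$, perform test $i$ and then a \emph{clearing exchange}. This exchange ends all copies of color $i$, and then $e_i^+$. If $i=1$, it next ends all slack wires, in the reverse order of their starts. If $\bc_i$ is the $l$-th lower wall, it next ends $q_l$. If $i<m$, the first wire it starts is a copy of color $i+1$. All other wires it starts are called \emph{top wires}.
\item Close $p_1,\dots,p_s$ in this order, and then close the outer caps in the reverse order of their openings. These steps end the top wires, in the reverse order of their starts.
\end{enumerate}

The number of running wires is constant during stages (3)--(6), and only top wires remain afterwards, so stage~(7) ends all of them. From now on, $f$ is the permutation of this schedule. We say that the sources are \emph{attached to} $0$, the slack wires are attached to $1$, and $q_l$ is attached to the index $i$ of the $l$-th lower wall.

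\begin{lemma}\label{lem:order}
The strand diagram of $f$ is connected, and every admissible $\bth$ satisfies the following.
\begin{enumerate}
\item[(i)] $\theta_{e_0^-}<\dots<\theta_{e_m^-}$, and $\theta_{e_i^-}<\theta_q<\theta_{e_i^+}$ for every copy $q$ of color $i$.
\item[(ii)] $\theta_{e_i^-}<\theta_q<\theta_{e_{i+1}^+}$ for every wire $q$ attached to $i$.
\item[(iii)] $\theta_{p_1}<\dots<\theta_{p_s}<\theta_{e_0^-}\leq\theta_q<\theta_{p_1}+\pi$ for every wire $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The guard $e_{i+1}^-$ follows $e_i^-$. Each copy of color $i$ follows $e_i^-$ and is followed by $e_i^+$. This gives~(i). A wire attached to $i$ follows $e_i^-$. It is followed by a copy of color $i+1$, namely one started in stage~(4) if $i=0$, and the one started in the $i$-th clearing exchange otherwise. This gives~(ii).

Each top wire follows $e_m^-$ or $e_m^+$, so $e_0^-$ has the smallest angle among all wires. The guard $e_0^+$ is followed by a copy of color $1$, and every other $e_i^+$ is followed by a top wire. So the largest angle among all wires belongs to a top wire. Top wires cross $p_1$, the wire $e_0^-$ crosses $p_s$, and the sensors cross each other. This gives~(iii).

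These crossings connect every wire to $e_0^-$. An outer cap or a sensor crosses the wire started at its opening step, and an inner cap crosses the first wire ended in its exchange. Hence the strand diagram is connected.
\end{proof}

\subsection{Readings}
Call a column \emph{outer} if no sensor is open in it, \emph{hidden} if an inner cap is open in it, and \emph{visible} otherwise.

Let $\bth$ be generic and admissible. Choose $A\in\operatorname{GL}_2(\R)$, and define $x_p\in\RP^1$ by requiring $A(1,x_p)^T$ to be parallel to $(\cos\theta_p,\sin\theta_p)^T$. We choose $A$ so that $x_{p_j}=j$ for $j=1,2,3$. The resulting homeomorphism $\R/\pi\Z\to\RP^1$ preserves the cyclic order. Call $\bth$ \emph{general} if all $x_p$ are finite. General tuples are dense among admissible ones, so their images are dense in $\Ctnn_f$.

For general $\bth$, let $Q(x)$ be the squared Euclidean length of $A(1,x)^T$, with $A$ scaled so that $Q(0)=1$. Let $\beta_j:=x_{p_j}$. This defines a frame $g=g(\bth)$, and we have
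\[
|\sin(\theta_q-\theta_p)|=\frac{|\det A|\,|x_q-x_p|}{\sqrt{Q(x_p)Q(x_q)}}.
\]
Thus, for visible columns $r,r'$ in the window of $p_j$,
\begin{equation}\label{eq:read}
\log\left|\frac{\gamma_{r'}(\theta_{p_j})}{\gamma_r(\theta_{p_j})}\right|=\sum_{p\in J_{r'}\setminus J_r}\phi_g(x_p)_j-\sum_{p\in J_r\setminus J_{r'}}\phi_g(x_p)_j.
\end{equation}
By~\eqref{eq:J}, only wires and sensors other than $p_j$ appear on the right.

An \emph{event} is a test, a probe step, or an exchange. The columns $r,r'$ just before and just after an event are visible and lie in the windows of all sensors. The \emph{reading} of the event is the vector in $\R^s$ with coordinates~\eqref{eq:read}. It equals
\[
\sum_{q\text{ started}}\phi_g(x_q)-\sum_{q\text{ ended}}\phi_g(x_q).
\]

\begin{definition}
The vector $\bR(\bth)$ consists of three parts:
\begin{itemize}
\item the readings of the probe steps;
\item the readings of the relation exchanges, divided by $M$;
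\item the readings of the tests, with the coordinate $j=1$ omitted.
\end{itemize}
It lies in a Euclidean space that does not depend on $M$. Let $Z$ be the compact subset of this space where the second part is $\Psi_0$, the third part is $0$, and the first part is $(\phi(y_l)-\phi(v_l))_{l\in[s]}$ for some $v_l\in E_0$ and $y_l\in A_l$.
\end{definition}

\section{The retraction}\label{sec:retract}
Below, the constants implied by $O(\cdot)$ in estimates involving $M$ do not depend on $M$.

\subsection{From readings to sheets}

\begin{lemma}\label{lem:decode}
There exist a neighborhood $Z'$ of $Z$ and continuous maps $\hat g,\hat v,\hat y$ on $Z'$, all independent of $M$, with the following properties. At the point of $Z$ with parameters $v,y$, they take the values $g_0,v,y$. If $\bth$ is general and $\bR(\bth)\in Z'$, then their values at $\bR(\bth)$ are $g(\bth)$, $(x_{o_l})_{l\in[s]}$, and $(x_{q_l})_{l\in[s]}$.
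\end{lemma}
\begin{proof}
Write $v_l=x_{o_l}$ and $y_l=x_{q_l}$. By Lemma~\ref{lem:order}(iii), all $\beta_j$ lie on the same arc of $\RP^1$ between $v_l$ and $y_l$. So the exponentiated coordinates of the $l$-th probe reading are the values at $\beta_1,\dots,\beta_s$ of a M\"obius map
\[
t\mapsto\lambda_l\frac{t-y_l}{t-v_l},\qquad\text{where}\quad Q(v_l)=\lambda_l^2Q(y_l).
\]
The values at $1,2,3$ determine this map, and hence determine $v_l,y_l,\lambda_l$. The remaining values for $l=1$ determine $\beta_4,\dots,\beta_s$. Finally, the equations $Q(v_l)=\lambda_l^2Q(y_l)$ for $l=1,2$ form a linear system for $Q_1,Q_2$. On $Z$ we have $\lambda_l=1$, and the determinant of the system is
\[
(v_1-y_1)(v_2-y_2)(v_2+y_2-v_1-y_1).
\]
It is nonzero since $E_0$ is shorter than $\dist(A_1,A_2)$. So the procedure is defined and continuous near $Z$, and on $Z$ it returns $g_0,v,y$.
\end{proof}

Fix $0<\eps\leq\frac14$, independent of $M$, so small that the following hold.
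\begin{itemize}
\item Proposition~\ref{prop:rigid}(i) applies within distance $\eps$ of each $(g_0,x^\sigma,x^\tau)$.
\item If $|g-g_0|\leq\eps$, then $\frac12\leq Q\leq2$ on $[0,s+1]$.
\item $2\eps<|c_i^\sigma-c_i^\tau|$ for all $i$ and all $\sigma\neq\tau$.
\item The closed $\eps$-neighborhoods of the coordinates of $\bc_0,\bc_1$ lie in $E_0$, and those of the coordinates of the $l$-th walls lie in $A_l$.
\item The closed $\eps$-neighborhood $B_\sigma^+$ of $B_\sigma$ lies in $U$.
\end{itemize}
We say that a general $\bth$ is \emph{near sheet $\sigma$} if $|g(\bth)-g_0|\leq\eps$ and $|x_{e_i^\pm}-c_i^\sigma|\leq\eps$ for all $i$. In this case, Lemma~\ref{lem:order} shows that the coordinates $x_q$ of all wires lie in $(0,1)$ and are ordered in the same way as their angles. It also shows that
\begin{equation}\label{eq:near}
x_q\in(0,\tfrac12)\text{ for every non-top wire $q$},\qquad x_{o_l}\in E_0,\qquad(x_{q_l})_{l\in[s]}\in B_\sigma^+\subseteq\prod_lA_l.
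\end{equation}

\begin{lemma}\label{lem:near}
There exists $\eta>0$ such that $Z'$ contains the closed $\eta$-neighborhood of $Z$ and the following holds for all sufficiently large $M$. Every general $\bth$ with $\dist(\bR(\bth),Z)<\eta$ is near some sheet.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of general tuples, none of them near a sheet, along which $M\to\infty$ and $\dist(\bR(\bth),Z)\to0$. Pass to a subsequence along which $\bR(\bth)$ and all $x_{e_i^\pm}\in\RP^1$ converge. By Lemma~\ref{lem:decode}, we have $g\to g_0$, $x_{o_1}\to v_1\in E_0$, and $x_{q_s}\to y_s\in A_s$.

By Lemma~\ref{lem:order}(iii), the limits of the guards lie on the arc
\[
\Gamma:=[s,+\infty)\cup\{\infty\}\cup(-\infty,1],
\]
which we order from $s$ to $1$. The function $\phi_g(x)_2-\phi_g(x)_3=\log\left|\frac{x-2}{x-3}\right|$ is continuous near $\Gamma$ and injective on $\Gamma$. Since the test part of $\bR(\bth)$ tends to $0$, the two guards of color $i$ have a common limit $x_i\in\Gamma$. By Lemma~\ref{lem:order}, all wires of color $i$ tend to $x_i$ uniformly, and
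\[
x_0\leq v_1\leq x_1\leq\dots\leq x_{m-1}\leq y_s\leq x_m\quad\text{in $\Gamma$.}
\]
Thus $x_1,\dots,x_{m-1}\in(0,\frac12)$, $x_m\in(0,1]$, and $x_0\neq1$. The slack wires eventually lie in $(0,\frac12)$.

The reading of the first relation exchange is $O(M)$. In its coordinate $j=s$, the wires started contribute $O(M)$. So the average of $\phi_g(x_q)_s$ over the $M+O(1)$ wires ended is bounded. This average would tend to $-\infty$ if $x_0=s$. It would tend to $+\infty$ if $x_0=\infty$, since then $Q(x_q)/x_q^2\to0$ uniformly. Hence $x_0\in\R\setminus[1,s]$. In the coordinate $j=1$, all wires of this exchange except those of color $m$ now contribute $O(M)$. Since $w_{1m}>0$, we get $x_m\neq1$.

We may therefore pass to the limit in all relation readings, and obtain $\Psi_{g_0}(x)=\Psi_0$. By Proposition~\ref{prop:rigid}(ii), $x$ is a sheet, which is a contradiction.
\end{proof}

\subsection{Passing to the closure}
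Fix $\eta$ as in Lemma~\ref{lem:near}. Let $X_\sigma\subseteq\Ctnn_f$ be the closure of
\[
\{\Meas_f(\bth)\mid\text{$\bth$ is general, near sheet $\sigma$, and }\dist(\bR(\bth),Z)<\eta\}.
\]
The angles of the inner and outer caps are not controlled by these conditions. Nevertheless, the readings extend continuously to $X_\sigma$.

\begin{lemma}\label{lem:cont}
There exist an open set $\Omega\subseteq\Ctnn_f$ containing all $X_\sigma$ and a continuous map $\bR$ on $\Omega$ such that $\bR(\Meas_f(\bth))=\bR(\bth)$ for every general $\bth$ with $\Meas_f(\bth)\in\Omega$.
\end{lemma}
\begin{proof}
For a set $S$ of $s$ visible columns, let $P_S:=\sum_I\Delta_I$. The sum is over all $k$-element sets $I$ consisting of $S$, one column from the window of each inner cap, and some outer columns.

Let $\bth$ be general, and put $u_{jr}:=\gamma_r(\theta_{p_j})/\gamma_{p_j}(\theta_{p_j})$. In the basis~\eqref{eq:basis}, the rows of sensors and inner caps vanish in the outer columns, and the rows of inner caps vanish in the visible columns. So each of the above minors is block triangular, and
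\begin{equation}\label{eq:PS}
P_S(\Meas_f(\bth))=C(\bth)\cdot\bigl|\det(u_{jr})_{j\in[s],\,r\in S}\bigr|,
\end{equation}
where $C(\bth)$ does not depend on $S$.

Say that a pair $(j,r)$ is \emph{used} if $\gamma_r(\theta_{p_j})$ enters the definition of $\bR(\bth)$. For such a pair, let $S(j,r)$ consist of the first columns of the windows of $p_1,\dots,p_{j-1}$, the column $r$, and the last columns $r_{j+1},\dots,r_s$ of the windows of $p_{j+1},\dots,p_s$. The sensors open and close in the same order, so for $S=S(j,r)$ the determinant in~\eqref{eq:PS} equals
\begin{equation}\label{eq:det}
u_{jr}\prod_{l>j}u_{lr_l}.
\end{equation}
Let $\Omega$ be the set where $P_{S(j,r)}\neq0$ for all used pairs. On $\Omega$, the continuous functions $\log(P_{S(j,r')}/P_{S(j,r)})$ compute the required readings. This defines $\bR$.

It remains to bound each $P_{S(j,r)}$ away from $0$ as $\bth$ ranges over the general tuples near a sheet. Here $M$ is fixed, and the bounds may depend on it. Compute $\log|u_{jr}|$ by~\eqref{eq:read}, for a visible column $r$ in the window of $p_j$. By~\eqref{eq:near} and the choice of $\eps$, all terms are bounded, except possibly those of top wires when $j=1$. These terms are bounded above, appear with a plus sign, and are absent before stage~(6). Hence all determinants in~\eqref{eq:PS} are bounded. Moreover, every used pair $(1,r)$ occurs before stage~(6), so the products~\eqref{eq:det} are bounded away from $0$. It therefore suffices to bound $C(\bth)$ from below, and for that it suffices to bound $\max_SP_S$ from below.

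We have $d\theta/dx=|\det A|/Q(x)$ and $(\det A)^2=Q_2-Q_1^2/4\leq\frac14$. Since the wires have coordinates in $(0,1)$, their angles lie in an interval of length at most $1<\pi/2$. Choose $t\in(\theta_{e_0^-}-\pi/2,\theta_{e_0^-})$ at distance at least $\pi/(4n+4)$ from all $\theta_p$, $p\in\Z$. Let $h(p):=\lfloor(\theta_p-t)/\pi\rfloor$. Then $h$ vanishes on the wires, and by Lemma~\ref{lem:minor} the indicator function of $I(t)$ is $r\mapsto h(f(r))-h(r)$.

Sum this function over the window of an inner cap, or over the interval of all non-outer columns. In either case the wires contribute $0$, each cap $p$ whose window lies in the interval contributes $h(p+n)-h(p)=1$, and no other caps occur. Thus $I(t)$ contains one column from the window of each inner cap and exactly $s$ visible columns. So $\Delta_{I(t)}$ is a term of some $P_S$, and Lemma~\ref{lem:minor} gives the required bound.
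\end{proof}

For $V\in\Omega$, set $\delta(V):=\dist(\bR(V),Z)$. On $X_\sigma$ we have $\delta\leq\eta$. By Lemma~\ref{lem:decode} and~\eqref{eq:near}, the map $\hat y\circ\bR$ sends $X_\sigma$ to $B_\sigma^+$.

\begin{proposition}[Separation of sheets]\label{prop:sep}
If $M$ is sufficiently large, then $\delta\leq\eta/2$ on $X_\sigma\cap X_\tau$ for all $\sigma\neq\tau$.
\end{proposition}
\begin{proof}
Let $V\in X_\sigma\cap X_\tau$. Approximate $V$ using tuples near sheet $\sigma$, and also using tuples near sheet $\tau$. After passing to subsequences, the frames and the coordinates of all wires converge. We obtain two limiting configurations, and by Lemma~\ref{lem:cont} both have the vector of readings $\bR(V)$. By Lemma~\ref{lem:decode}, they have the same frame $g=\hat g(\bR(V))$.

Let $x_i^\pm$ and $\tilde x_i^\pm$ be the coordinates of the guards of color $i$ in the two configurations. Test $i$ shows that for some $\lambda,\tilde\lambda>0$, we have
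\[
\lambda\,\frac{t-x_i^+}{t-x_i^-}=\tilde\lambda\,\frac{t-\tilde x_i^+}{t-\tilde x_i^-}
\]
at $t=\beta_2,\dots,\beta_s$, and hence identically. But $x_i^-\neq\tilde x_i^-$, because $2\eps<|c_i^\sigma-c_i^\tau|$. So neither side has a pole, that is, $x_i^+=x_i^-$ and $\tilde x_i^+=\tilde x_i^-$.

By Lemma~\ref{lem:order}(i), all wires of color $i$ now have a common coordinate $x_i$ in the first configuration and a common coordinate $\tilde x_i$ in the second. The slack wires and the rounding of $Mw_{\nu i}$ contribute $O(1)$ to each relation reading. So the second part of $\bR(V)$ equals both $\Psi_g(x)+O(1/M)$ and $\Psi_g(\tilde x)+O(1/M)$. Proposition~\ref{prop:rigid}(i) gives $|g-g_0|+|x-x^\sigma|=O(1/M)$. The test readings vanish, the sources lie in $E_0$, and the $l$-th probe lies in $A_l$. Therefore $\delta(V)=O(1/M)$.
\end{proof}

\subsection{Gluing the boxes}

\begin{proposition}\label{prop:embed}
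If $M$ is sufficiently large, there is a continuous map $\iota:K\to\bigcup_\sigma X_\sigma$ such that $\delta(\iota(y))\leq\eta/2$ and $\hat y(\bR(\iota(y)))=y$ for all $y\in K$.
\end{proposition}
\begin{proof}
For $\sigma\in[N]$ and $y\in B_\sigma$, we assign a \emph{value} $z_q\in(0,1)$ to each wire $q$. Wires of color $i$ get the value $c_i^\sigma$, sources get $v^*$, and the probe $q_l$ gets $y_l$. We will choose the values of the slack wires in $E_1$ and those of the top wires in $E_\infty$, depending only on $\sigma$, so that two conditions hold.
\begin{enumerate}
\item[(a)] For each event, the sum $\sum_{q\text{ started}}\phi(z_q)-\sum_{q\text{ ended}}\phi(z_q)$ is a continuous function of $y$ that does not depend on $\sigma$.
\item[(b)] The values of the $s$ top wires started last do not depend on $\sigma$.
\end{enumerate}

Condition~(a) is clear for tests and probe steps. In the $\nu$-th relation exchange, the coefficient of $\phi(c_i^\sigma)$ differs from $Mw_{\nu i}$ by at most $1$ for $i\geq1$. By~\eqref{eq:w}, it differs by at most $2m$ for $i=0$. Since $w_\nu\in\Wc$ and all colors are thin, the contributions of the colored wires on sheets $\sigma$ and $1$ differ by at most $3m\cdot\kappa/3=\kappa m$. By Lemma~\ref{lem:absorb}, the $m$ slack wires of this exchange can cancel the differences.

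Suppose that the $i$-th clearing exchange ends $n_i$ wires of color $i$. Then $n_i\to\infty$ as $M\to\infty$, and the exchange starts at least $n_i-1$ top wires. Leaving aside the probe and the top wires, its sums on sheets $\sigma$ and $1$ differ by at most $\kappa n_i/3+O(1)$. For large $M$, this is at most $\kappa(n_i-1-s)$. We give the last $s$ top wires of the exchange a fixed value and apply Lemma~\ref{lem:absorb} to the others. This achieves~(a) and~(b).

For small $\zeta>0$, define $\bth^\zeta$ by
\[
\theta_q:=\zeta z_q+\zeta^2q\ \text{ for each wire $q$},\qquad\theta_{p_j}:=\zeta j-\pi\ \text{ for $j\in[s]$},
\]
and give the inner and outer caps distinct angles in $(-\pi,0)$ that are independent of $\zeta,\sigma,y$.

We check that $\bth^\zeta$ is admissible. If a wire $q$ ends before a wire $q'$, then $z_q\leq z_{q'}$, unless both are slack wires or both are top wires. Such exceptional pairs do not cross, since they end in the reverse order of their starts. The inequalities~\eqref{eq:adm} between a cap and a wire hold because $0<z_q<1$. The only caps that cross each other are the sensors, and they satisfy~\eqref{eq:adm} as well. The tuple $\bth^\zeta$ is generic. Each coordinate $x_q$ of a wire is determined by a cross-ratio with $p_1,p_2,p_3$, so $x_q\to z_q$, and similarly $\beta_j\to j$. After an arbitrarily small perturbation of the angles of the other caps, tending to $0$ with $\zeta$, we may thus assume that $\bth^\zeta$ is general.

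Let $\zeta\to0$ in the basis~\eqref{eq:basis}, with $t_0$ fixed and not congruent to any limiting angle. The vector $\gamma(t_0)$ and the vectors of the inner and outer caps converge to vectors with the same supports, independent of $\sigma$ and $y$.

Rescale the vector of the sensor $p_j$ to $(u_{jr})_{r\in[n]}$. Each wire or sensor in $J_r$ other than $p_j$ contributes to $\gamma_r(\theta_{p_j})$ a factor of exact order $\zeta$, and each other cap contributes a factor of order $1$. A hidden column has one more small factor than a visible column, so $u_{jr}\to0$ for hidden $r$. For a visible column $r$ in the window of $p_j$, the sign of $u_{jr}$ is independent of $\sigma$ and $y$. The limit of $\log|u_{jr}|$ is given by~\eqref{eq:read} with $g=g_0$, $x_q=z_q$, and $x_{p_l}=l$. Consecutive visible columns are separated by the opening of a sensor, by an event, or by the closing of a sensor. The sources have the value $v^*$, so by~(a) and~(b), this limit is a continuous function of $y$ that does not depend on $\sigma$.

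The $k$ limiting vectors are still triangular with nonzero diagonal. Hence
\[
\iota(y):=\lim_{\zeta\to0}\Meas_f(\bth^\zeta)
\]
exists, is continuous in $y$, and does not depend on the choice of the box $B_\sigma\ni y$. In the same way, $\bR(\bth^\zeta)$ converges to a vector with parts $(\phi(y_l)-\phi(v^*))_{l\in[s]}$, $\Psi_0+O(1/M)$, and $0$. For large $M$, this vector is within $\eta/2$ of $Z$. So $\iota(y)\in\bigcup_\sigma X_\sigma$ by Lemma~\ref{lem:near}, and the vector equals $\bR(\iota(y))$ by Lemma~\ref{lem:cont}. The map $\hat y$ was constructed from the probe readings alone, so $\hat y(\bR(\iota(y)))=y$.
\end{proof}

\subsection{Proof of universality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a nonempty compact connected ENR. Take $M$ large enough for Lemma~\ref{lem:near} and Propositions~\ref{prop:sep} and~\ref{prop:embed}. The strand diagram of $f$ is connected by Lemma~\ref{lem:order}.

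The set $\Omega':=\{V\in\Omega\mid\delta(V)<\eta\}$ is open in $\Ctnn_f$. The images of general tuples are dense, so Lemma~\ref{lem:near} gives $\Omega'\subseteq X_1\cup\dots\cup X_N$. Thus $\Ctnn_f$ is covered by the closed sets $X_1,\dots,X_N$ and $X_0:=\Ctnn_f\setminus\Omega'$.

Fix a point $y_0\in K$. Each box $B_\sigma^+\subset U$ is contractible, and a connected ENR is path connected. So there are homotopies $H_\sigma:B_\sigma^+\times[0,1]\to K$ with $H_\sigma(y,0)=\varrho_0(y)$ and $H_\sigma(y,1)=y_0$. Define $\varrho:\Ctnn_f\to K$ by
\[
\varrho(V):=\begin{cases}H_\sigma\bigl(\hat y(\bR(V)),\ \max\{0,\,2\delta(V)/\eta-1\}\bigr),&\text{if $V\in X_\sigma$ with $\sigma\in[N]$,}\\y_0,&\text{if $V\in X_0$.}\end{cases}
\]
On $X_\sigma\cap X_\tau$ with distinct $\sigma,\tau\in[N]$, both formulas give $\varrho_0(\hat y(\bR(V)))$ by Proposition~\ref{prop:sep}. On $X_\sigma\cap X_0$ we have $\delta=\eta$, so both give $y_0$. Hence $\varrho$ is well defined and continuous. By Proposition~\ref{prop:embed}, $\varrho(\iota(y))=\varrho_0(y)=y$ for all $y\in K$. So $\iota$ is an embedding and $\iota\circ\varrho$ is a retraction onto $\iota(K)$.

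Conversely, let $f$ be any loopless bounded affine permutation. The admissible tuples form a convex set. Its image under $\bth\mapsto(e^{i\theta_p})_{p\in[n]}$ is a connected component of the subset of the torus where $\sin(\theta_q-\theta_p)\neq0$ for all crossing strands $p,q$. It is therefore semialgebraic, and so is $\Ctp_f$. Thus $\Ctnn_f$ is a compact connected semialgebraic set, and hence is homeomorphic to a finite connected simplicial complex. Every retract of such a complex is a compact connected ENR.
\end{proof}

\end{document}
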